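\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{An Elementary Proof of Mixed Estimates for Generic Degenerate Simplex Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1,a_2$ be H\"ormander-Mikhlin symbols singular along the line $\{\xi_1+\xi_2=0\}\subset\R^2$, and let $B[a_1,a_2]$ be the trilinear multiplier with symbol $a_1(\xi_1,\xi_2)a_2(\xi_2,\xi_3)$. We give a short proof of Kesler's estimate
\[
\|B[a_1,a_2](f_1,f_2,f_3)\|_p\lesssim\|f_1\|_{p_1}\|\hat f_2\|_{p_2'}\|f_3\|_{p_3},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3},
\]
in the whole range
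\[
1<p_1,p_3\le\infty,\qquad 2<p_2<\infty,\qquad \frac1{p_1}+\frac1{p_2}<1,\qquad \frac1{p_2}+\frac1{p_3}<1.
\]
No time-frequency analysis is used. Two telescoping sums along a Christ-Kiselev martingale structure write each symbol as a series of tensor products, after which H\"older's inequality and linear Calder\'on-Zygmund theory suffice.
\end{abstract}

\section{Introduction}

Multilinear Fourier integrals over the simplex $\xi_1<\dots<\xi_n$, which appear in the study of AKNS systems, have been approached in two ways. Christ and Kiselev \cite{CK} handle inputs with Fourier transform in $L^q$, $q<2$, by cutting the frequency line into intervals of equal mass. Inputs in $L^p$ are handled by the time-frequency analysis of Lacey and Thiele \cite{LT} and Muscalu, Tao, and Thiele \cite{MTT1,MTT3}. The second approach depends on the geometry of the singular set. Some mild degeneracies can be allowed \cite{V}, but $L^p$ estimates may fail altogether when two adjacent frequencies enter the phase with opposite signs \cite{MTT2}. Kesler \cite{K1,K2} showed that estimates return in this case if a suitable input is measured on the Fourier side. We use his notation, and write $e(t)=e^{2\pi it}$.

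\begin{definition}
For $2\le p\le\infty$, let $W_p(\R)=\{f\in L^p(\R):\hat f\in L^{p'}(\R)\}$, with norm $\|\hat f\|_{p'}$.
\end{definition}

\begin{definition}
Let $\Gamma=\{\xi_1+\xi_2=0\}\subset\R^2$. The class $\mathcal M_\Gamma(\R^2)$ consists of all $a\in C^3(\R^2\setminus\Gamma)$ such that $|\partial^{\vec\alpha}a(\vec\xi)|\lesssim\dist(\vec\xi,\Gamma)^{-|\vec\alpha|}$ for $|\vec\alpha|\le3$.
\end{definition}

\begin{definition}
For $a_1,a_2\in\mathcal M_\Gamma(\R^2)$ and $f_1,f_2,f_3\in\mathcal S(\R)$, set
\[
B[a_1,a_2](f_1,f_2,f_3)(x)=\int_{\R^3}a_1(\xi_1,\xi_2)a_2(\xi_2,\xi_3)\prod_{j=1}^3\hat f_j(\xi_j)e(x\xi_j)\,d\vec\xi.
\]
\end{definition}

When both symbols equal $\operatorname{sgn}(\xi_1+\xi_2)$, mixed estimates for this operator are obtained in \cite{K1} and \cite[\S5]{K2} using martingale structures and Rubio de Francia's inequality \cite{RdF}. The main result of \cite{K2} allows generic symbols.

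\begin{theorem}\label{MT}
Let $a_1,a_2\in\mathcal M_\Gamma(\R^2)$, and suppose that
\[
1<p_1,p_3\le\infty,\qquad 2<p_2<\infty,\qquad \frac1{p_1}+\frac1{p_2}<1,\qquad \frac1{p_2}+\frac1{p_3}<1.
\]
Put $1/p=1/p_1+1/p_2+1/p_3$. Then, for all Schwartz functions $f_1,f_2,f_3$,
\begin{equation}\label{main}
\|B[a_1,a_2](f_1,f_2,f_3)\|_p\lesssim\|f_1\|_{p_1}\|\hat f_2\|_{p_2'}\|f_3\|_{p_3},
\end{equation}
and $B[a_1,a_2]$ extends to a bounded trilinear map $L^{p_1}(\R)\times W_{p_2}(\R)\times L^{p_3}(\R)\to L^p(\R)$.
\end{theorem}

\emph{Remark:} This is the range in the abstract of \cite{K2}. The statement in the introduction of that paper has $p_1,p_3<\infty$. We prove the larger range.

The proof in \cite{K2}, the only earlier one we know, discretizes the operator into a sum over pairs of tri-tiles and sorts these into trees by several stopping times. On each tree it uses a Taylor expansion inspired by Jung \cite{J}, whose remainder requires a second model operator. It also needs the multiplier theorem of \cite{MTT1} and a mixed form of restricted type interpolation. In \cite[\S8]{K2}, a counterexample for an auxiliary bilinear operator is given as evidence that the martingale method cannot reach Theorem \ref{MT}.

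The purpose of this article is to show that the method does reach it, if one applies it to each symbol separately and applies it twice. The Christ-Kiselev decomposition writes $1_{\xi<\eta}$ as a sum of tensor products, with $2^l$ terms at level $l$. We show that any Mikhlin symbol $m(\xi,\eta)$ singular on the diagonal has a similar expansion, in which the factors depending on $\eta$ are merely bounded. Such factors are harmless on $W_{p_2}$. The obstacle is that $m(\xi,\cdot)$ need not have bounded variation, as $|\xi-\eta|^{i}$ shows. A first telescoping sum reduces the singular line to a point $(c,c)$. The function $m(c,\eta)$ then carries all of the unbounded variation and can be factored out. A second telescoping sum separates the variables in what remains.

Several ingredients are borrowed. The martingale structure is that of \cite{CK}, and our final use of the H\"older and Hausdorff-Young inequalities follows \cite{K1,K2}. The second telescoping sum is the one behind Young's integral \cite{Y}. Freezing a symbol at a central frequency is related to the Taylor expansions in \cite{J,K2}. Lemma \ref{RL} is a lossy variant of the inequality in \cite{RdF} (see also \cite{L}), and its proof adapts Rubio de Francia's sharp function argument. Lemma \ref{WL} uses the change of measure method of Stein and Weiss \cite{SW}. The main new step is Proposition \ref{DP}.

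\subsection{Organization}
In \S2 we decompose the symbols. In \S3 we estimate the linear multipliers that result, quoting only classical theorems. In \S4 we prove Theorem \ref{MT}.

Throughout, $\chi$ is a fixed smooth function with $1_{[-1/4,1/4]}\le\chi\le1_{[-1/2,1/2]}$. Implicit constants depend only on $\chi$, on the exponents, and on the constants in the Mikhlin conditions.

\section{Martingale Decomposition of Generic Degenerate Symbols}

After reflecting one variable, we may work with symbols $m\in C^3(\{\xi\ne\eta\})$ such that
\begin{equation}\label{mik}
|\partial_\xi^k\partial_\eta^{k'}m(\xi,\eta)|\lesssim|\xi-\eta|^{-k-k'},\qquad k+k'\le3.
\end{equation}

\begin{definition}
A martingale structure on a bounded interval $\omega_0$ is a sequence of partitions $\D_0=\{\omega_0\},\D_1,\D_2,\dots$ of $\omega_0$ into intervals of positive length, such that each $\omega\in\D_n$ is the union of two children $\omega^-,\omega^+\in\D_{n+1}$, and $\max_{\omega\in\D_n}|\omega|\to0$.
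\end{definition}

\begin{definition}
A finite family $\{\varphi_\nu\}\subset C_c^3(\R)$ is admissible with scales $\ell_\nu>0$ if there are points $c_\nu\in\R$ such that
\[
\sum_\nu|\varphi_\nu(\xi)|\le1,\qquad|\varphi_\nu^{(k)}(\xi)|\le(\ell_\nu+|\xi-c_\nu|)^{-k}\quad(k=1,2,3).
\]
\end{definition}

\begin{definition}
Given a martingale structure, an elementary symbol of level $l$ is a function
\[
s(\xi,\eta)=\sum_{A\in\D_l}\varphi_A(\xi)\beta_A(\eta),
\]
where $\{\varphi_A\}$ is admissible with scales $|A|$, and the $\beta_A$ are measurable with $|\beta_A|\le1_A$.
\end{definition}

For a bounded interval $\omega$, put
\[
X_\omega(\xi,\eta)=\chi\Big(\frac{\xi-\eta}{\dist(\eta,\partial\omega)}\Big)
\]
if $\eta$ is interior to $\omega$, and $X_\omega(\xi,\eta)=0$ otherwise. We say that a series converges \emph{boundedly} if it converges almost everywhere and its partial sums are uniformly bounded.

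\begin{prop}\label{DP}
Let $m$ satisfy \eqref{mik}, and fix a martingale structure on $\omega_0$. There are elementary symbols $s^1_{n,l},s^2_{n,l}$ of level $l$ such that
\[
mX_{\omega_0}=C\sum_{n\ge0}\Big(\sum_{l\ge n+2}\big(s^1_{n,l}+s^2_{n,l}\big)\Big),
\]
where the inner and outer series converge boundedly. The constant $C$ does not depend on $\omega_0$ or on the martingale structure.
\end{prop}

The proof occupies the rest of this section.

\subsection{Reduction to Point Singularities}
Set $\Theta_\omega=X_\omega-X_{\omega^-}-X_{\omega^+}$. Then
\[
\sum_{n<M}\sum_{\omega\in\D_n}\Theta_\omega=X_{\omega_0}-\sum_{\omega\in\D_M}X_\omega.
\]
The last sum lies in $[0,1]$ and vanishes when $|\xi-\eta|>\max_{\omega\in\D_M}|\omega|$. Hence, boundedly,
\begin{equation}\label{tel1}
mX_{\omega_0}=\sum_{n\ge0}\sum_{\omega\in\D_n}m\Theta_\omega.
\end{equation}

Fix $\omega$ and let $c$ be the common endpoint of its children. Write $u=\eta-c$ and $v=\xi-c$; we only consider $u\ne0$. If $\eta$ is outside $\omega$ or close to $\partial\omega$, then $\Theta_\omega(\cdot,\eta)=0$. In particular, $\Theta_\omega$ is locally Lipschitz in $\eta\ne c$. If $\Theta_\omega(\xi,\eta)\ne0$, then $c$ is the endpoint nearest to $\eta$ of the child containing $\eta$, and $|u|/4\le|\xi-\eta|\le\dist(\eta,\partial\omega)/2$. Therefore
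\begin{equation}\label{supp}
\xi\in\omega\quad\text{and}\quad|u|+|v|\le9|\xi-\eta|\qquad\text{on the support of }\Theta_\omega.
\end{equation}
Moreover,
\begin{equation}\label{theta}
|\partial_\xi^k\Theta_\omega|\lesssim|\xi-\eta|^{-k}\quad(0\le k\le3),\qquad\int_\R|\partial_\eta\Theta_\omega(\xi,\eta)|\,d\eta\lesssim1.
\end{equation}
Indeed, both bounds hold for every $X_\omega$. The first holds because the derivatives of $\chi$ are supported where its argument has size comparable to $1$. For the second, note that on each half of $\omega$ the argument of $\chi$ is a fractional linear, and thus monotone, function of $\eta$.

\subsection{Removal of the Unbounded Variation}
Put $b(\xi,\eta)=m(\xi,\eta)-m(c,\eta)\chi(v/u)$ and split
\begin{equation}\label{split}
m\Theta_\omega=m(c,\eta)\,\tau^1_\omega+\tau^2_\omega,\qquad\tau^1_\omega=\chi(v/u)\,\Theta_\omega,\qquad\tau^2_\omega=b\,\Theta_\omega.
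\end{equation}

\begin{lemma}\label{BV}
Each $\tau\in\{\tau^1_\omega,\tau^2_\omega\}$ is locally Lipschitz in $\eta\ne c$, vanishes for $\eta\in\partial\omega$, and satisfies
\[
|\partial_\xi^k\tau(\xi,\eta)|\lesssim(|u|+|v|)^{-k}\quad(0\le k\le3),\qquad\int_\R|\partial_\eta\tau(\xi,\eta)|\,d\eta\lesssim1_\omega(\xi).
\]
\end{lemma}

\begin{proof}
The qualitative statements are inherited from $\Theta_\omega$, since \eqref{supp} keeps its support away from the singularity of $m$. The first estimate follows from \eqref{mik}, \eqref{supp}, \eqref{theta}, and $|\partial_\xi^k\chi(v/u)|\lesssim|u|^{-k}1_{|v|\le|u|}$.

Since $v/u$ is monotone on each side of $u=0$, the factor $\chi(v/u)$ has variation $O(1)$ in $\eta$. With \eqref{supp} and \eqref{theta}, this gives the second estimate for $\tau^1_\omega$. As $b$ is bounded, the second estimate for $\tau^2_\omega$ will follow from
\[
|\partial_\eta b|\lesssim\frac{|v|}{(|u|+|v|)^2}\qquad\text{on the support of }\Theta_\omega,
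\]
because the right side has integral at most $2$ in $u$.

Suppose that $|u|\le4|v|$. Then $|\partial_\eta m(\xi,\eta)|\lesssim1/|v|$ by \eqref{supp}. The derivative of $m(c,\eta)\chi(v/u)$ is $O(1/|u|)$ and vanishes for $|u|<2|v|$, so it is also $O(1/|v|)$. Suppose instead that $|u|>4|v|$. Then $\chi(v/u)=1$, and
\[
|\partial_\eta b|=\Big|\int_c^\xi(\partial_\xi\partial_\eta m)(t,\eta)\,dt\Big|\lesssim\frac{|v|}{u^2}.\qedhere
\]
\end{proof}

\subsection{Separation of Variables}
Let $\omega\in\D_n$ and $\tau\in\{\tau^1_\omega,\tau^2_\omega\}$. An interval $A\subset\omega$ in $\D_l$, $l\ge n+1$, lies on one side of $c$. Let $\eta_A$ be its endpoint farther from $c$. For $l\ge n+2$, let $\tilde A$ be the parent of $A$ and define
\[
\varphi_A(\xi)=\tau(\xi,\eta_A)-\tau(\xi,\eta_{\tilde A}).
\]
For $l=n+1$ we have $\eta_A\in\partial\omega$, so $\tau(\cdot,\eta_A)=0$. Hence, if $\eta\in\omega\setminus\{c\}$, the sum of $\varphi_A(\xi)$ over the intervals $A\ni\eta$ of levels $n+2,\dots,M$ equals $\tau(\xi,\eta_{A_M})$, where $\eta\in A_M\in\D_M$. By continuity in $\eta$, we obtain the boundedly convergent expansion
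\begin{equation}\label{tel2}
\tau(\xi,\eta)=\sum_{l\ge n+2}\ \sum_{A\in\D_l,\ A\subset\omega}\varphi_A(\xi)1_A(\eta).
\end{equation}

Since $|\eta_{\tilde A}-c|\ge|\eta_A-c|\ge|A|$, Lemma \ref{BV} gives
\[
|\varphi_A^{(k)}(\xi)|\lesssim(|A|+|\xi-c|)^{-k}.
\]
The segment from $\eta_A$ to $\eta_{\tilde A}$ avoids $c$, and is either a point or the closure of the sibling of $A$. For fixed $l$ these segments have disjoint interiors, so
\[
\sum_{A\in\D_l,\ A\subset\omega}|\varphi_A(\xi)|\le\int_\R|\partial_\eta\tau(\xi,\eta)|\,d\eta\lesssim1_\omega(\xi).
\]
The intervals $\omega\in\D_n$ are disjoint. Thus, for fixed $n$, $l$, and type of $\tau$, the whole family $\{\varphi_A\}_{A\in\D_l}$ is a bounded multiple of an admissible family with scales $|A|$. Take $\beta_A$ to be a constant multiple of $m(c,\eta)1_A(\eta)$ for the first type, and of $1_A$ for the second. Then \eqref{tel1}, \eqref{split}, and \eqref{tel2} prove Proposition \ref{DP}.\qed

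\section{Estimates of Rubio de Francia Type}

We use three classical facts, in which all constants are independent of the number $N$ of components.
\begin{enumerate}
\item[(A)] \cite{BCP} If $K_1,\dots,K_N\in L^1\cap C^1$ satisfy $|\hat K_\nu|\lesssim1$ and $|K_\nu'(t)|\lesssim t^{-2}$, then $(h_\nu)\mapsto(K_\nu*h_\nu)$ is bounded on $L^P(\ell^\rho)$ for $1<P,\rho<\infty$.
\item[(B)] \cite{FS} For $h\in L^2(\R;\mathbb C^N)$, let $h^\#(x)=\sup_{I\ni x}\inf_{y\in\mathbb C^N}|I|^{-1}\int_I|h-y|$, where $I$ runs over intervals and $|\cdot|$ is the Euclidean norm. Then $\|h\|_P\lesssim\|h^\#\|_P$ for $2\le P<\infty$. (Apply the scalar inequality to $|h|$.)
\item[(C)] \cite{BP} The Riesz-Thorin theorem holds for the spaces $L^P(\ell^r)$.
\end{enumerate}

In this section $\varphi_1,\dots,\varphi_N$ is an admissible family, $T_\nu f=\check\varphi_\nu*f$, and $K_\nu(t)=e(-c_\nu t)\check\varphi_\nu(t)$. The kernels obey
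\begin{equation}\label{ker}
|K_\nu(t)|\lesssim\frac1{|t|(1+\ell_\nu|t|)^2},\qquad|K_\nu'(t)|\lesssim\frac1{t^2}.
\end{equation}
To see this, cut $\varphi_\nu(c_\nu+\xi)$ smoothly into pieces supported in $|\xi|\lesssim\lambda=\ell_\nu$ and in $|\xi|\simeq\lambda=2^s\ell_\nu$, $s\ge1$. After three integrations by parts, each piece contributes $O(\lambda(1+\lambda|t|)^{-3})$ to $K_\nu$ and $O(\lambda^2(1+\lambda|t|)^{-3})$ to $K_\nu'$. Summing in $\lambda$ gives \eqref{ker}.

\subsection{The Unweighted Estimate}

\begin{lemma}\label{RL}
If $2<r<\infty$, $r'<P<\infty$, and $\epsilon>0$, then $\|(T_\nu f)_\nu\|_{L^P(\ell^r)}\lesssim_\epsilon N^\epsilon\|f\|_P$.
\end{lemma}

\begin{proof}
Let $\mathbf Tf$ be the vector with components $e(-c_\nu x)T_\nu f(x)=K_\nu*(e(-c_\nu\cdot)f)(x)$. By (A) with $\rho$ large,
\begin{equation}\label{linf}
\|\mathbf Tf\|_{L^Q(\ell^\infty)}\le\|\mathbf Tf\|_{L^Q(\ell^\rho)}\lesssim N^{1/\rho}\|f\|_Q,\qquad1<Q<\infty.
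\end{equation}
We claim that also
\begin{equation}\label{ltwo}
\|\mathbf Tf\|_{L^{2Q}(\ell^2)}\lesssim\log(2N)\|f\|_{2Q},\qquad1<Q<\infty.
\end{equation}
The lemma then follows from (C), taking $Q=P/r'$ and giving weight $2/r$ to \eqref{ltwo}.

The sublinear map $f\mapsto(\mathbf Tf)^\#$ is bounded on $L^2$ by Plancherel's theorem and the maximal theorem. By (B) and Marcinkiewicz interpolation, \eqref{ltwo} reduces to showing that $(\mathbf Tf)^\#\lesssim\log(2N)$ whenever $|f|\le1$.

Write $\mathbf T^\psi$ for the operator obtained by replacing each $K_\nu$ by $K_\nu\psi$. If $\psi\in C_c^\infty$, its components are, up to unimodular factors, the multipliers with symbols $\varphi_\nu*\hat\psi$, and
\begin{equation}\label{sum}
\sum_\nu|\varphi_\nu*\hat\psi|\le\|\hat\psi\|_1.
\end{equation}
Fix an interval $I$. Let $L=\lceil\log_2N\rceil$ and $\psi_s(t)=\chi(t/(2^s|I|))$, and decompose
\[
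1=\psi_0+\sum_{s=1}^L(\psi_s-\psi_{s-1})+(1-\psi_L).
\]

\emph{Small scales.} On $I$ we have $\mathbf T^{\psi_0}f=\mathbf T^{\psi_0}(f1_{2I})$. By Plancherel's theorem and \eqref{sum}, $\int_I|\mathbf T^{\psi_0}f|^2\lesssim|I|$.

\emph{Intermediate scales.} Let $\psi=\psi_s-\psi_{s-1}$ and $\lambda=2^s|I|$. Then $\psi$ is supported in $\lambda/8\le|t|\le\lambda/2$. By Cauchy-Schwarz, Plancherel, and \eqref{ker},
\[
\|\varphi_\nu*\hat\psi\|_1=\|\widehat{K_\nu\psi}\|_1\lesssim\lambda^{-1/2}\|K_\nu\psi\|_2+\lambda^{1/2}\|(K_\nu\psi)'\|_2\lesssim\lambda^{-1}.
\]
For any $x$, put $h=f1_{[x-\lambda,x+\lambda]}$. Then Cauchy-Schwarz and \eqref{sum} give
\[
|\mathbf T^\psi f(x)|^2=|\mathbf T^\psi h(x)|^2\le\sum_\nu\|\varphi_\nu*\hat\psi\|_1\int|\varphi_\nu*\hat\psi|\,|\hat h|^2\lesssim\lambda^{-1}\|h\|_2^2\lesssim1.
\]

\emph{Large scales.} By \eqref{ker}, $\|(K_\nu(1-\psi_L))'\|_1\lesssim(2^L|I|)^{-1}$. So each component of $\mathbf T^{1-\psi_L}f$ varies by $O(2^{-L})$ on $I$, and the vector varies by $O(N^{1/2}2^{-L})=O(1)$.

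Together these show that the mean oscillation of $\mathbf Tf$ on $I$ is $O(1+L)$, as required.
\end{proof}

\subsection{The Weighted Estimate}
The next lemma is what allows $p_1$ or $p_3$ to be infinite.

\begin{lemma}\label{WL}
Let $w_1,\dots,w_N$ be positive functions with
\begin{equation}\label{slow}
w_\nu(x)\le(1+\ell_\nu|x-y|)\,w_\nu(y)\qquad\text{for all }x,y\in\R,
\end{equation}
and let $w=\max_\nu w_\nu$. If $2<r<\infty$, $r'<P<\infty$, $0<\theta<1$, and $f\in\mathcal S(\R)$, then
\[
\|(w_\nu^\theta\,T_\nu f)_\nu\|_{L^P(\ell^r)}\lesssim_\theta N^{2\theta}\|w^\theta f\|_P.
\]
\end{lemma}

\begin{proof}
By \eqref{slow}, $|w_\nu(x)/w_\nu(y)-1|\le\ell_\nu|x-y|$. So by \eqref{ker}, the kernel of $h\mapsto w_\nu T_\nu(h/w_\nu)-T_\nu h$ is $O(\ell_\nu(1+\ell_\nu|x-y|)^{-2})$. Since $T_\nu$ is bounded on $L^P$ by (A), it follows that
\begin{equation}\label{conj}
\|w_\nu T_\nu(h/w_\nu)\|_P\lesssim\|h\|_P.
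\end{equation}

For $0\le\operatorname{Re}z\le1$, consider
\[
\Phi(z)=\big(w_\nu^z\,T_\nu(w^{\theta-z}f)\big)_\nu.
\]
Qualitatively, $w_\nu^{\pm1}=O(1+|x|)$ and $\check\varphi_\nu=O((1+|x|)^{-3})$, so $\Phi(z)(x)=O((1+|x|)^{-2})$ uniformly in $z$. Thus $\Phi$ is a bounded continuous $L^P(\ell^r)$-valued function on the strip, analytic in its interior.

On $\operatorname{Re}z=0$, Lemma \ref{RL} with $\epsilon=\theta$ gives $\|\Phi(z)\|\lesssim N^\theta\|w^\theta f\|_P$. On $\operatorname{Re}z=1$, apply \eqref{conj} to $h=w_\nu w^{\theta-z}f$, which satisfies $|h|\le w^\theta|f|$. Summing in $\nu$ gives $\|\Phi(z)\|\lesssim N\|w^\theta f\|_P$. The three lines theorem at $z=\theta$ finishes the proof.
\end{proof}

\section{$LWL$-Type Mixed Estimates for $B[a_1,a_2]$}

We now prove Theorem \ref{MT}. Put $q=p_2'$ and $g(\eta)=\hat f_2(-\eta)$, and normalize $\|f_1\|_{p_1}=\|g\|_q=\|f_3\|_{p_3}=1$. For bounded symbols $s_1,s_3$, set
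\[
\Lambda[s_1,s_3](x)=\int_{\R^3}s_1(\xi_1,\eta)s_3(\xi_3,\eta)\hat f_1(\xi_1)g(\eta)\hat f_3(\xi_3)\,e(x(\xi_1-\eta+\xi_3))\,d\xi_1\,d\eta\,d\xi_3.
\]
Then $B[a_1,a_2](f_1,f_2,f_3)=\Lambda[m_1,m_3]$, where $m_1(\xi,\eta)=a_1(\xi,-\eta)$ and $m_3(\xi,\eta)=a_2(-\eta,\xi)$ satisfy \eqref{mik}.

Fix $\omega_0=[-R,R)$. Let $\D_l$ be its partition into $2^l$ intervals of equal mass for the measure $(|g|^q+\frac1{2R})\,d\eta$. The total mass is at most $2$, so each $A\in\D_l$ has $|A|\le2^{2-l}R$ and
\begin{equation}\label{mass}
\int_A|g|^q\le2^{1-l}.
\end{equation}
In particular, $\{\D_l\}$ is a martingale structure.

\subsection{Mixed Estimates for Elementary Symbols}

\begin{prop}\label{EP}
There is $\delta=\delta(p_1,p_2,p_3)>0$ such that, for elementary symbols $s_1,s_3$ of levels $l_1,l_3$,
\[
\|\Lambda[s_1,s_3]\|_p\lesssim2^{-\delta\max\{l_1,l_3\}}.
\]
\end{prop}

\begin{proof}
The hypotheses of Theorem \ref{MT} allow us to choose $r$ with
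\[
\max\{2,p_1',p_3'\}<r<p_2.
\]
Next choose $\theta>0$ so small that
\[
\delta:=\frac1r-\frac1{p_2}-6\theta>0,\qquad\frac1{P_j}:=\frac1{p_j}+\frac\theta{p_2}<\frac1{r'}\quad(j=1,3).
\]
Note that $P_j<\infty$ even when $p_j=\infty$.

Write $s_j=\sum_{\omega\in\D_{l_j}}\varphi^j_\omega(\xi)\beta^j_\omega(\eta)$, and let $T^j_\omega$ be the multiplier with symbol $\varphi^j_\omega$. Put $l=\max\{l_1,l_3\}$ and $N=2^l$. For $A\in\D_l$, let $A_j$ be the interval of $\D_{l_j}$ containing $A$. Then
\[
\Lambda[s_1,s_3]=\sum_{A\in\D_l}G_A\cdot T^1_{A_1}f_1\cdot T^3_{A_3}f_3,\qquad G_A(x)=\int_A\beta^1_{A_1}(\eta)\beta^3_{A_3}(\eta)g(\eta)e(-x\eta)\,d\eta.
\]
By Hausdorff-Young and \eqref{mass}, $\|G_A\|_{p_2}\lesssim N^{-1/q}$. Discard every $A$ with $G_A\equiv0$, and every $\omega\in\D_{l_j}$ containing no remaining $A$.

We replace $G_A$ by the slowly varying majorant
\[
V_A=(|G_A|^2*\rho_A)^{1/2},\qquad\rho_A(t)=|A|(1+|A||t|)^{-2}.
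\]
It has three properties:
\[
|G_A|\lesssim V_A,\qquad\|V_A\|_{p_2}\lesssim N^{-1/q},\qquad0<V_A(x)\le(1+|A||x-y|)V_A(y).
\]
For the first, the spectrum of $G_A$ lies in an interval of length $|A|$, so $G_A=G_A*\phi$ for some $\phi$ with $|\phi|\lesssim\rho_A$; now apply Cauchy-Schwarz. The second is Young's inequality in $L^{p_2/2}$. The third follows from $\rho_A(x-t)\le(1+|A||x-y|)^2\rho_A(y-t)$.

For $\omega\in\D_{l_j}$, the weight $w_\omega=\max_{A\subset\omega}V_A$ therefore satisfies \eqref{slow} with scale $|\omega|$. Define
\[
U=\Big(\frac1N\sum_AV_A^{p_2}\Big)^{1/p_2},\qquad S_j=\Big(\sum_{\omega\in\D_{l_j}}|w_\omega^\theta\,T^j_\omega f_j|^r\Big)^{1/r}.
\]
Then $\|U\|_{p_2}\lesssim N^{-1/q}$ and $w_\omega\le NU$. By Lemma \ref{WL} and H\"older's inequality,
\begin{equation}\label{Sj}
\|S_j\|_{P_j}\lesssim N^{3\theta}\|U^\theta f_j\|_{P_j}\le N^{3\theta}\|U\|_{p_2}^\theta.
\end{equation}

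The map $A\mapsto(A_1,A_3)$ is injective, and $V_A\le w_{A_j}$ for $j=1,3$. H\"older's inequality in $A$ thus gives the pointwise bound
\begin{align*}
|\Lambda[s_1,s_3]|&\lesssim\sum_AV_A^{1-2\theta}\,|w_{A_1}^\theta T^1_{A_1}f_1|\,|w_{A_3}^\theta T^3_{A_3}f_3|\\
&\le\Big(\sum_AV_A^{(1-2\theta)r'}\Big)^{1/r'}S_1S_3\le N^{1/r'}U^{1-2\theta}S_1S_3,
\end{align*}
where the last step uses $0<(1-2\theta)r'\le p_2$. Since $\frac1p=\frac{1-2\theta}{p_2}+\frac1{P_1}+\frac1{P_3}$, H\"older's inequality in $x$ and \eqref{Sj} yield
\[
\|\Lambda[s_1,s_3]\|_p\lesssim N^{1/r'+6\theta}\|U\|_{p_2}\lesssim N^{1/r'-1/q+6\theta}=N^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Summation}
Expand $m_1X_{\omega_0}$ and $m_3X_{\omega_0}$ by Proposition \ref{DP}. Each expansion has fewer than $2l$ elementary symbols of level $l$. Since $\hat f_1,g,\hat f_3\in L^1$, dominated convergence lets us take the sums outside $\Lambda$ at every $x$. With $t=\min\{1,p\}$, Proposition \ref{EP} gives
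\[
\|\Lambda[m_1X_{\omega_0},m_3X_{\omega_0}]\|_p^t\lesssim\sum_{l_1,l_3\ge2}l_1l_3\,2^{-t\delta\max\{l_1,l_3\}}\lesssim1,
\]
uniformly in $R$. As $R\to\infty$, we have $X_{\omega_0}\to1$ pointwise with $0\le X_{\omega_0}\le1$. Dominated convergence and Fatou's lemma now prove \eqref{main}.

It remains to extend the operator. For $p_1,p_3<\infty$ this is done by density. Otherwise $1<p<\infty$, so $L^p$ is reflexive. Extend in $f_2$ by density, and let $\Pi_nf=\chi(\cdot/n)(f*\phi_n)$, where $\phi_n\in C_c^\infty$ is a standard approximate identity. The weak limit of $B[a_1,a_2](\Pi_nf_1,f_2,\Pi_nf_3)$ along a fixed free ultrafilter is trilinear, satisfies \eqref{main}, and agrees with $B[a_1,a_2]$ on Schwartz functions. This completes the proof of Theorem \ref{MT}.\qed

\medskip
\emph{Remark:} When $p_1,p_3<\infty$, the weights are unnecessary. One may take $\theta=0$ and $V_A=|G_A|$ in Proposition \ref{EP}, and use Lemma \ref{RL} with a small $\epsilon$ in place of Lemma \ref{WL}. In that form the argument also covers $p_2=\infty$, with $U=\max_A|G_A|$.

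\end{document}
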